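\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{rk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{clly}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}
\title{Semiconjugacies of annulus coverings: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Portela, Rovella and Xavier characterized, by means of connectors, the coverings of the open annulus that are semiconjugate to $z^d$ on the circle, and showed that some coverings are not. We give short proofs of both results. The characterization is reduced to a change of coordinates followed by a geometric series. The counterexample is given by one formula, valid in every degree.
\end{abstract}
\maketitle

\section{Introduction.}

Consider the open annulus $A=\R\times S^1$ and a covering map $f:A\to A$ that acts on $H_1(A,\Z)$ as multiplication by $d$, where $|d|>1$. The model for its dynamics is the map $m_d(z)=z^d$ of the unit circle.

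\begin{defi}
A semiconjugacy from $f$ to $m_d$ is a continuous $h:A\to S^1$ that induces an isomorphism on $H_1$ and satisfies $hf=m_dh$.
\end{defi}

\begin{defi}
A connector is a closed connected set $C\subset A$ that accumulates on both ends of $A$. It is trivial if $H_1(U,\Z)\to H_1(A,\Z)$ fails to be onto for some open $U\supset C$. It is invariant if $f(C)=C$, and free if $f(C)\cap C=\emptyset$.
\end{defi}

On the circle and on the closed annulus a semiconjugacy always exists, by a classical argument of Franks \cite{fr} and Shub \cite{sh}. The open annulus was treated by Iglesias, Portela, Rovella and Xavier in \cite{iprx}, and their results were applied to periodic points in \cite{iprx2}. Our purpose is to simplify the proof of their main result, which is the following.

\begin{thm}[\cite{iprx}]
\label{main}
For a covering $f:A\to A$ of degree $d$, $|d|>1$, these conditions are equivalent:
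\begin{enumerate}
\item $f$ is semiconjugate to $m_d$.
\item $f$ has a free connector (which may then be taken trivial).
\item $f$ has an invariant trivial connector.
\end{enumerate}
Moreover, for each such $d$ there is a covering of degree $d$ that satisfies none of them.
\end{thm}

In \cite[Section 2.3]{iprx}, a free connector is first turned into a repelling one by intersecting preimages, with separate arguments for $d>0$ and $d<0$. All iterated preimages of the repeller are then ordered and labelled by roots of unity, and the labelling is extended to $A$. The counterexample, of degree two, is built by induction over infinitely many annuli so as to violate a bound on intersection numbers \cite[Sections 3.2 and 3.3]{iprx}. The recent survey \cite[Section 7.3]{x} presents the same construction.

We pass instead through a fourth equivalent condition:
\begin{enumerate}
\item[(4)] {\em $f$ is conjugate to a covering with a lift $F=(F_1,F_2):\R^2\to\R^2$ such that $F_2(x,y)-dy$ is bounded.}
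\end{enumerate}
The main observation is that a free connector has a free line next to it, and that (4) holds as soon as this line is made straight. The semiconjugacy is then the sum of a uniformly convergent series, and the invariant connector is a component of one of its fibres. No repeller, ordering or extension is needed, and the sign of $d$ plays no role. The counterexample is the composition of $(x,y)\mapsto(x,dy)$ with two shears, and is checked by computing two orbits.

Several ideas are kept from earlier work. The series is that of Franks and Shub (see \cite[Section 3.3]{b}), and the implication from (4) to (1) is \cite[Corollary 6]{iprx}. From \cite{iprx} we also take the search for connectors inside fibres, the passage from an invariant connector to another of its preimages, and the obstruction behind the counterexample: orbits that start in a fixed compact set and merge after winding very differently.

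Two classical facts of plane topology will be used.
\begin{itemize}
\item {\em The Schoenflies theorem for arcs} \cite[Chapter 10]{m}: every arc in the two-sphere is carried onto a meridian, joining the poles, by some homeomorphism of the sphere.
\item {\em The Phragm\'en--Brouwer property} \cite[Chapter V, Theorem 14.3]{n}: if a closed subset of the plane separates two points, then so does one of its components.
\end{itemize}

Section 2 proves $(3)\Rightarrow(2)\Rightarrow(4)\Rightarrow(1)$. Section 3 proves $(1)\Rightarrow(2)$ and $(4)\Rightarrow(3)$, and gives the counterexample.

\section{Sufficient conditions.}

Let $\pi(x,y)=(x,e^{2\pi iy})$ be the universal covering of $A$, and put $T(x,y)=(x,y+1)$. The letters $x$ and $y$ also denote the coordinate functions. As $f$ is a covering, each lift $F$ of $f$ is a homeomorphism of $\R^2$, and $FT=T^dF$. Conditions (1) to (4) are invariant under conjugacy.

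Given $F$, condition (1) amounts to the existence of a continuous $H:\R^2\to\R$ with
\begin{equation}
\label{eq}
HT=H+1,\qquad HF=dH. \tag{$*$}
\end{equation}
Indeed, such an $H$ projects to a semiconjugacy. Conversely, let $h$ be a semiconjugacy. A lift $H$ of either $h$ or $\bar h$ satisfies $HT=H+1$ and $HF=dH+k$ for some $k\in\Z$, and then $H+k/(d-1)$ solves \eqref{eq}.

\subsection{The series.}

\begin{lemma}
\label{series}
If $\varphi=y\circ F-dy$ satisfies $|\varphi|\leq M$, then \eqref{eq} has a solution with $|H-y|\leq M$. In particular, (4) implies (1).
\end{lemma}

\begin{proof}
The series in
$$
H=y+\sum_{n\geq 0}\frac{\varphi\circ F^n}{d^{n+1}}
$$
converges uniformly, and its sum is bounded by $M/(|d|-1)\leq M$. Each term is $T$-invariant because $\varphi$ is, so $HT=H+1$. Finally,
$HF=dy+\varphi+\sum_{n\geq1}d^{-n}\varphi\circ F^n=dH$.
\end{proof}

\subsection{The straightening argument.}

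Adding its two ends to $A$ gives a sphere. By a {\em line} we mean an arc of this sphere from one end to the other, with its endpoints removed.

\begin{lemma}
\label{line}
Every open neighborhood $U$ of a connector $C$ contains a line.
\end{lemma}

\begin{proof}
Since $C$ is closed, it is covered by a locally finite family of small round open discs, centered on $C$ and contained in $U$. Call two discs adjacent if they intersect. The resulting graph has finite degrees, and is connected because $C$ is.

Delete the finitely many discs that meet the circle $\{0\}\times S^1$. The remaining graph has finitely many components, each lying on one side of the circle. Each side has infinitely many discs, hence an infinite component, hence (by K\"onig's lemma) an infinite chain of distinct discs, which tends to the corresponding end. Join the two chains in the original graph, and connect the centers of consecutive discs inside their union. This gives a path in $U$ from one end to the other. The image of a path contains an arc with the same endpoints, and this arc gives the line.
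\end{proof}

\begin{prop}
\label{straight}
If $f$ has a free connector, then (4) holds.
\end{prop}

\begin{proof}
Let $C$ be a free connector. The set $f(C)$ is closed, because $f$ has finitely many sheets. Take disjoint open sets $V\supset C$ and $W\supset f(C)$. By Lemma \ref{line} there is a line $\ell\subset V\cap f^{-1}(W)$, and so $f(\ell)\cap\ell=\emptyset$. By the Schoenflies theorem we may assume, after conjugating $f$, that $\ell=\pi(\R\times\{0\})$.

The curve $L=F(\R\times\{0\})$ now misses $\R\times\Z$, so $y$ is bounded on it. Put $B=\R\times[0,1]$. The boundary of $F(B)$ is $L\cup T^dL$, which lies in some strip $\{|y|\leq R\}$. Each of the half-planes $\{y>R\}$ and $\{y<-R\}$ is therefore either contained in $F(B)$ or disjoint from it. The first option is impossible, since $F(B)$ is disjoint from its translate $T^{2d}F(B)=F(T^2B)$. Thus $|y\circ F|\leq R$ on $B$. The $T$-invariant function $y\circ F-dy$ is then bounded on $B$, and hence on $\R^2$.
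\end{proof}

\begin{prop}
\label{deck}
If $f$ has an invariant trivial connector, then it has a free one.
\end{prop}

\begin{proof}
Let $C$ be invariant and trivial, and let $U\supset C$ be as in the definition. Every loop in $U$ is contractible in $A$, since otherwise $U$ would contain a noncontractible simple polygon, and this would generate $H_1(A,\Z)$. So $\pi$ has a continuous section $s$ over $U$. On the connected set $C$ the maps $Fs$ and $sf$ both lift $f$, hence $Fs=T^msf$ on $C$ for some integer $m$. As $Fs$ is injective, so is $f|_C$.

The covering $f$ is regular and has $|d|>1$ sheets, so it has a deck transformation $\sigma$ without fixed points. Injectivity of $f|_C$ shows that the connector $\sigma(C)$ is disjoint from $C=f(\sigma(C))$.
\end{proof}

\section{Necessary conditions.}

\subsection{Level sets.}

Call a subset of $\R^2$ a {\em separator} if it separates $(0,-n)$ from $(0,n)$ for all large $n$.

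\begin{lemma}
\label{level}
Let $H:\R^2\to\R$ be continuous with $HT=H+1$, and let $t\in\R$. Then some component of $H^{-1}(t)$ is a separator. Moreover, every closed connected separator $X\subset H^{-1}(t)$ projects onto a trivial connector.
\end{lemma}

\begin{proof}
Being $T$-invariant, $H-y$ is bounded on each strip $\{|x|\leq r\}$. In particular, for some $b$ we have $H>t$ on $\{0\}\times[b,\infty)$ and $H<t$ on $\{0\}\times(-\infty,-b]$. Then $H^{-1}(t)$ separates these two rays, and by the Phragm\'en--Brouwer property so does one of its components.

Now take $X$ as in the statement and $x_0\in\R$. For large $n$, the polygonal path through $(0,-n)$, $(x_0,-n)$, $(x_0,n)$, $(0,n)$ meets $X$, while its two horizontal sides miss $H^{-1}(t)$. So $X$ meets every vertical line. Also, $X\cap\{|x|\leq r\}$ is compact for every $r$, so $\pi(X)$ is closed. Hence $\pi(X)$ is a connector. The map $h:A\to S^1$ induced by $H$ is an isomorphism on $H_1$, and omits a value on an open neighborhood of $\pi(X)$. Therefore $\pi(X)$ is trivial.
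\end{proof}

\begin{clly}
\label{free}
If $f$ is semiconjugate to $m_d$, then it has a free trivial connector.
\end{clly}

\begin{proof}
Apply Lemma \ref{level} to a solution of \eqref{eq}, with $t=1/d$. On the resulting connector $C$ we have $h=e^{2\pi i/d}\neq1$, whereas $h=1$ on $f(C)$.
\end{proof}

\begin{prop}
\label{invariant}
If (4) holds, then $f$ has an invariant trivial connector.
\end{prop}

\begin{proof}
Take $H$ and $M$ from Lemma \ref{series}, and put $P=\{H>0\}$, $Z=\{H=0\}$ and $Q=\{H<0\}$. The sets $F^{-2n}(\{y>M\})$ are connected and contained in $P$. Each point of $P$ belongs to them for all large $n$, because $y\circ F^{2n}\geq d^{2n}H-M$. So $P$ is connected, and likewise $Q$. A subset of $Z$ is thus a separator exactly when it separates $P$ from $Q$.

By Lemma \ref{level}, some component $X$ of $Z$ does so. To see that it is the only one, set
$$
b=\inf\{y:H(0,y)>0\},\qquad a=\sup\{y<b:H(0,y)<0\}.
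$$
The segment $J=\{0\}\times[a,b]$ lies in $Z$, and $Q\cup J\cup P$ is connected. A component of $Z$ that separates $P$ from $Q$ must then be the one containing $J$.

The homeomorphism $F$ preserves $Z$ and the unordered pair $\{P,Q\}$, so $F(X)=X$ by uniqueness. By Lemma \ref{level}, $\pi(X)$ is an invariant trivial connector.
\end{proof}

This proves that conditions (1) to (4) are equivalent.

\subsection{An explicit counterexample.}

Fix $d$ with $|d|>1$. Choose a smooth $1$-periodic function $c:\R\to[1,2]$ and a smooth function $g:\R\to\R$ such that
$$
c=1\ \mbox{ on }[-d^{-2},d^{-2}],\qquad c(1/d)=2,\qquad g(n)=d^n\ \mbox{ for }n\in\Z .
$$

\begin{prop}
\label{example}
The map
$$
F(x,y)=\big(x+c(y),\ dy+g(x+c(y))\big)
$$
lifts a covering $f$ of degree $d$ that is not semiconjugate to $m_d$.
\end{prop}

\begin{proof}
The map $F$ is obtained by applying in turn $(x,y)\mapsto(x+c(y),y)$, $(x,y)\mapsto(x,dy)$ and $(x,y)\mapsto(x,y+g(x))$. The two shears are homeomorphisms commuting with $T$, so $f$ is a covering of degree $d$.

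For $n\geq0$ we have
$$
F^n(0,t)=(n,\ nd^n+d^nt)\qquad\mbox{whenever }|t|\leq|d|^{-n-1}.
$$
This follows by induction: at each earlier step the second coordinate is within $d^{-2}$ of an integer, so that $c=1$ there. For $t_n=d^{-n-1}$ we get $F^n(0,t_n)=(n,nd^n+1/d)$, and at this point $c=2$. Hence
\begin{align*}
F^{n+1}(0,t_n)&=(n+2,\ nd^{n+1}+1+d^{n+2}),\\
F^{n+2}(0,0)&=(n+2,\ (n+2)d^{n+2}).
\end{align*}
These two points differ by a power of $T$. Suppose that $H$ solves \eqref{eq}. Evaluating $H$ at both points, subtracting, and dividing by $d^{n+1}$ gives
$$
dH(0,0)-H(0,t_n)=n(d-1)+d-t_n .
$$
As $n\to\infty$ the left side converges and the right side does not, a contradiction.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Final comments.}

The covering of Proposition \ref{example} is smooth, and it increases $x$ by at least $1$. So, as in the example of \cite{iprx}, every point is wandering. It is not semiconjugate to any other map of the circle either. Such a map would have degree $d$, and the series of Lemma \ref{series}, taken in one variable, would semiconjugate it to $m_d$.

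For $d>1$, \cite[Corollary 9]{iprx} also places the invariant connector inside $h^{-1}(1)$, for a prescribed semiconjugacy $h$. This follows from Lemma \ref{level} as well. Let $H$ be a lift of $h$ or $\bar h$ with $HT=H+1$, and choose the lift $F$ so that $HF=dH$. As $H-y$ is bounded on vertical strips, there are components $P$ of $\{H>0\}$ and $Q$ of $\{H<0\}$ such that every point $z$ satisfies $T^nz\in P$ and $T^{-n}z\in Q$ for large $n$. Both are $F$-invariant, since $FT^n=T^{dn}F$. The set $\partial P\subset H^{-1}(0)$ separates $P$ from $Q$, and so one of its components $X$ does. Let $p$ be the lowest point of $\partial P$ on $\{x=0\}$. The union of $P$ with the closed ray below $p$ is connected, meets $Q$, and meets $\partial P$ only at $p$. So $p\in X$, which makes $X$ unique and therefore $F$-invariant. The required connector is $\pi(X)$.

The other topics of \cite{iprx} (the classification of circle coverings, inverse limits, basins of attraction and stability) are not treated here.

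\end{document}
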